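\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem}
\newtheorem*{thmB}{Extension Theorem}
\newtheorem*{thmC}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fol}{\mathcal{F}}
\newcommand{\ol}{\overline}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathsf{O}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\metric}{\mathrm{g}}

\title[An elementary proof of Molino's conjecture]{Leaf closures and tangent
cones: an elementary proof of Molino's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alexandrino and Radeschi, conjectured
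by Molino, that the leaf closures of a singular Riemannian foliation on a
complete manifold form a singular Riemannian foliation. The proof starts from
the definition, uses no structure theory of foliations, and is modelled on
Cartan's proof of the closed subgroup theorem.
\end{abstract}

\maketitle

\section{Introduction}

A singular Riemannian foliation $\fol$ decomposes a Riemannian manifold $M$
into connected submanifolds, its \emph{leaves}, in such a way that smooth
vector fields span the leaves and a geodesic normal to one leaf is normal to
all the leaves it meets. The orbits of a connected Lie group of isometries are
the basic example. Leaves need not be closed, as an irrational flow on a torus
shows, and one would like to replace them by their closures without leaving
this class of objects.

Molino \cite{Molino} showed that this can be done when all leaves have the same
dimension. In general he proved that the closures are submanifolds with the
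required property of geodesics, and he conjectured that they are also spanned
by smooth vector fields. The conjecture was confirmed for polar foliations in
\cite{Alexandrino}, for infinitesimally polar ones in \cite{AL}, and for
orbit-like ones in \cite{AR-flows}, the last by an analytic study of isometric
flows on orbit spaces. Alexandrino and Radeschi \cite{AR} then settled the
general case. They linearize $\fol$ along a leaf closure, enlarge the result to
an orbit-like foliation, construct a metric adapted to it, and apply
\cite{AR-flows}.

The simplest proof we know of in the literature is due to de Melo and
Struchiner \cite{dMS}. It avoids \cite{AR-flows} by lifting the linearized
foliation to a frame bundle. It still relies on the linearization, on the
foliated connection built in \cite[Sec.~5]{AR}, on the regularity of the lifted
foliation \cite[Thm.~4.1]{AIMS}, and on Molino's structure theory for regular
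Riemannian foliations.

Here we prove the conjecture with none of these tools.

\begin{thmA}[Molino's Conjecture]
If $\fol$ is a singular Riemannian foliation on a complete Riemannian manifold
$M$, then the closures of its leaves are embedded submanifolds, and they form a
singular Riemannian foliation $\ol{\fol}$ of $M$.
\end{thmA}

We quote no theorem about foliations. In particular we use neither the
Homothetic Transformation Lemma nor the stratification, and we do not assume
that leaf closures are manifolds, so that Molino's own results above are
reproved along the way. The tools are first variation, Jacobi fields, the
inverse function theorem, and the fact that a Lipschitz function of one
variable is constant if its derivative vanishes wherever it exists.

Let $L_x$ be the leaf through $x$, and let $C_x\subset T_xM$ be the tangent
cone at $x$ of the closed set $\ol{L_x}$ (Definition \ref{D:cone}). The Theorem
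follows quickly from the next statement.

\begin{thmB}
For every $p\in M$ and $w\in C_p$ there is a smooth, compactly supported vector
field $Y$ on $M$ such that $Y(p)=w$ and $Y(x)\in C_x$ for all $x\in M$.
\end{thmB}

The idea is the following. For every $q\in\ol{L_p}$ there is a linear isometry
$A$ from the normal space of the leaf at $p$ to the one at $q$, such that
$\exp(Av)$ and $\exp(v)$ always lie in the same leaf closure. Let $q_n$ tend to
$p$ in the direction $w$, and at each $q_n$ choose the isometry $A_n$
\emph{closest to the identity}. Then the difference quotients of the $A_n$ are
bounded. A limit of them is a single matrix, and this matrix gives an explicit
formula for $Y$. Smoothness of $Y$ is therefore automatic.

\begin{example}
Suppose that the leaves are the orbits of a connected Lie group $G$ of
isometries. The leaf closures are then the orbits of $\ol G$, and one can take
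for $A$ the differential of an element of $\ol G$ sending $p$ to $q$. The fields
$Y$ come from the Lie algebra of $\ol G$, which Cartan \cite{Cartan} obtains
from limits of difference quotients. For a general foliation there is no group
acting on $M$, but the isometries $A$ are enough to run his argument.
\end{example}

The technical statement from which the conjecture is deduced in \cite{AR},
called the Main Theorem there, plays no role in our proof. It can be recovered
afterwards, and we include it for completeness.

\begin{thmC}
Let $(M,\fol)$ be as in the Theorem and let $B$ be the closure of a leaf. For
all small $\epsilon>0$, the $\epsilon$-neighbourhood $U$ of $B$ carries a metric
$\widehat\metric$ and a singular foliation $\widehat\fol$ such that:
\begin{enumerate}
\item $\widehat\fol$ is an orbit-like singular Riemannian foliation of
$(U,\widehat\metric)$;
\item $\widehat\fol$ and $\fol$ have the same leaves in $B$;
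\item every leaf closure of $\widehat\fol$ lies in a leaf closure of $\fol$.
\end{enumerate}
\end{thmC}

Several ingredients are known, although we prove them. Lemma \ref{L:distance}
is the usual equidistance of leaves \cite[Ch.~6]{Molino}, and Lemma
\ref{L:curves} is an easy case of the invariance criterion of Bony and Brezis
\cite{Bony,Brezis}. Proposition \ref{P:transport} is a form of equifocality
\cite{AT,LT}. Mendes and Radeschi \cite[Sec.~3]{MR} obtain the same isometries
from linearized vector fields; we get them from the symplectic form on Jacobi
fields, a familiar tool in this subject \cite{Wilking,LT}. Studying closures
through frames goes back to Molino and is the method of \cite{dMS}, and
Salem \cite{Salem} proved that closed pseudogroups of local isometries are Lie
pseudogroups. The bundle in Section \ref{S:model} is patterned on the Slice
Theorem of \cite{MR}. What we contribute is the direct use of Cartan's argument
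in the singular setting, in Sections \ref{S:Molino} and \ref{S:extension}.

Section \ref{S:prelim} contains the definitions and two lemmas on distance
functions. In Section \ref{S:Molino} we derive the Theorem from the Extension
Theorem. The isometries $A$ are constructed in Section \ref{S:transport}, and
the Extension Theorem is proved in Section \ref{S:extension}. Section
\ref{S:model}, on which nothing else depends, contains the proof of the
Corollary.

\section{Preliminaries}\label{S:prelim}

Throughout, $(M,\metric)$ is a complete connected Riemannian manifold with
distance $d$, and smooth means $C^\infty$. A partition $\fol$ of $M$ into
connected, injectively immersed submanifolds is a \emph{singular Riemannian
foliation} if:
\begin{itemize}
\item[(F1)] every vector tangent to a leaf extends to a smooth vector field
that is \emph{vertical}, that is, everywhere tangent to the leaves;
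\item[(F2)] every geodesic that is normal to a leaf at one time is
\emph{horizontal}, that is, normal to the leaves at all times.
\end{itemize}
A partition satisfying (F1) is a \emph{singular foliation}. We fix a singular
Riemannian foliation $\fol$ and write $\nu_x=(T_xL_x)^\perp$.

\subsection{Flows}

Let $X_1,\dots,X_k$ be compactly supported vector fields that are linearly
independent at $p$, and let $W\subset T_pM$ be the orthogonal complement of
their values. Denote their flows by $\Phi^i_t$, and for $s\in\RR^k$ put
$\Phi_s=\Phi^1_{s_1}\circ\dots\circ\Phi^k_{s_k}$. By the inverse function
theorem,
\begin{equation}\label{E:chart}
\RR^k\times W\longrightarrow M,\qquad (s,v)\longmapsto\Phi_s(\exp_pv)
\end{equation}
is a diffeomorphism from a neighbourhood of the origin onto a neighbourhood of
$p$.

Let $\DD$ be the group generated by the flows of the compactly supported
vertical fields. Its elements restrict to diffeomorphisms of each leaf. If the
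$X_i$ are vertical and give a basis of $T_pL_p$, the points $\Phi_s(p)$ cover a
neighbourhood of $p$ in $L_p$. Since leaves are connected, they are exactly the
orbits of $\DD$. In particular the closure of a leaf is $\DD$-invariant, and
hence is a union of leaves.

\subsection{Distance from a leaf}

\begin{lemma}\label{L:distance}
For every leaf $L$, the function $f=d(\cdot,L)$ is constant on each leaf.
\end{lemma}

\begin{proof}
Let $c$ be an integral curve of a compactly supported vertical field. The
function $f\circ c$ is Lipschitz, so it suffices to show that its derivative
vanishes at each $s$ where it exists. This is clear if $f(c(s))=0$. Otherwise
take a shortest geodesic from $\ol L$ to $c(s)$. The leaf through its initial
point lies in $\ol L$, so the geodesic is normal to that leaf, and by (F2) it is
normal to $c'(s)$. Moving its endpoint along $c$, we get from the first
variation formula that $f(c(s+h))\le f(c(s))+o(h)$ for $h$ of either sign. So
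the derivative is zero.
\end{proof}

Write $x\sim y$ if $d(x,L)=d(y,L)$ for every leaf $L$. This is an equivalence
relation, and it is a closed subset of $M\times M$. \emph{The class of $x$ is
$\ol{L_x}$.} Indeed, the class is closed and contains $L_x$ by Lemma
\ref{L:distance}, while $y\sim x$ implies $d(y,L_x)=0$. Thus the leaf closures
form a partition $\ol\fol$ of $M$.

\subsection{Tangent cones}

Differences of nearby points will always be taken in a chart.

\begin{definition}\label{D:cone}
The \emph{tangent cone} $C_x\subset T_xM$ is the set of all limits
$\lim\,(x_n-x)/t_n$, where $x_n\sim x$, $x_n\to x$ and $t_n\to0^+$.
\end{definition}

The set $C_x$ does not depend on the chart, contains $T_xL_x$, and is invariant
under multiplication by nonnegative numbers. For $\phi\in\DD$ we have
$d\phi(C_x)=C_{\phi(x)}$, because $\phi$ preserves each class. If $\ol{L_x}$ is
an embedded submanifold, then $C_x$ is its tangent space.

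\begin{lemma}\label{L:curves}
A smooth curve $c:\RR\to M$ with $c'(s)\in C_{c(s)}$ for all $s$ stays in one
leaf closure.
\end{lemma}

\begin{proof}
Let $f=d(\cdot,L)$ for a leaf $L$. Given $s$, choose $x_n\sim c(s)$ and
$t_n\to0^+$ with $(x_n-c(s))/t_n\to c'(s)$. Then
\[
|f(c(s+t_n))-f(c(s))|=|f(c(s+t_n))-f(x_n)|\le d(c(s+t_n),x_n)=o(t_n).
\]
So the locally Lipschitz function $f\circ c$ has derivative zero wherever it is
differentiable, and it is constant.
\end{proof}

\section{Molino's conjecture, assuming the Extension Theorem}\label{S:Molino}

\begin{proof}[Proof of the Theorem]
\emph{The closures are submanifolds.} Fix $p\in M$. Choose
$w_1,\dots,w_m\in C_p$ forming a basis of the linear span of $C_p$, and extend
them to fields $Y_1,\dots,Y_m$ by the Extension Theorem. Consider the chart
\eqref{E:chart} built from these fields, in which $W=C_p^\perp$. By Lemma
\ref{L:curves},
\[
\Phi_s(\exp_pv)\sim\exp_pv .
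\]
For small nonzero $v\in W$ we have $\exp_pv\not\sim p$. Otherwise there would be
nonzero vectors $v_n\to0$ in $W$ with $\exp_pv_n\sim p$, and a limit point of
$v_n/|v_n|$ would be a unit vector in $C_p\cap C_p^\perp$. Hence, near $p$, the
set $\ol{L_p}$ is given in the chart by $v=0$. As $p$ is arbitrary and leaf
closures are connected, each of them is a closed embedded submanifold, in
particular a complete one.

\emph{Condition} (F1). The cones $C_x$ are now the tangent spaces of the leaf
closures, so (F1) for $\ol\fol$ is exactly the Extension Theorem.

\emph{Condition} (F2). Let $\gamma:\RR\to M$ be a unit speed geodesic, and let
$T$ be the set of times at which it is normal to $\ol\fol$. By (F1), $T$ is the
common zero set of the functions $\langle\gamma',Y\rangle$ with $Y$ tangent to
$\ol\fol$, so it is closed. Let $t_0\in T$ and let $B$ be the leaf closure
through $\gamma(t_0)$. Since $B$ is a closed embedded submanifold,
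$d(\gamma(t),B)=|t-t_0|$ for $t$ near $t_0$. For such $t$ and every
$y\sim\gamma(t)$,
\[
d(y,\gamma(t_0))\ge d(y,B)=d(\gamma(t),B)=|t-t_0| .
\]
Thus $\gamma$ is a shortest path from $\gamma(t_0)$ to the leaf closure through
$\gamma(t)$, and meets it orthogonally. So $T$ is also open, and it is either
empty or all of $\RR$.
\end{proof}

\section{Transport of normal spaces}\label{S:transport}

For $\phi\in\DD$, the differential $d\phi_p$ maps $T_pL_p$ onto
$T_{\phi(p)}L_p$. The inverse of its adjoint therefore restricts to a linear
isomorphism
\[
A_\phi=\big((d\phi_p)^*\big)^{-1}:\nu_p\longrightarrow\nu_{\phi(p)} .
\]

\begin{proposition}\label{P:transport}
The map $A_\phi$ is an isometry, and $\exp(A_\phi v)\sim\exp(v)$ for all
$v\in\nu_p$.
\end{proposition}

\begin{proof}
Since $A_{\phi\circ\psi}=A_\phi\circ A_\psi$, it is enough to treat the flow
$\phi_s$ of a compactly supported vertical field $X$. Put
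$v(s)=A_{\phi_s}v$, and denote covariant derivatives along curves by a prime.
A field of the form $z(s)=d\phi_s(z_0)$, with $z_0\in T_pM$, satisfies
$z'=\nabla_zX$, and $\langle v(s),z(s)\rangle$ is constant. Hence
\begin{equation}\label{E:ode}
\langle v'(s),z\rangle=-\langle v(s),\nabla_zX\rangle
\qquad\text{for all }z\in T_{\phi_s(p)}M.
\end{equation}

Fix $s$. The geodesic $\gamma(t)=\exp(tv(s))$ is horizontal, so
$\langle\gamma',X\rangle\equiv0$. Differentiating at $t=0$ gives
\begin{equation}\label{E:Killing}
\langle v(s),\nabla_{v(s)}X\rangle=0 .
\end{equation}
By \eqref{E:ode} this says $\langle v',v\rangle=0$. So $|v(s)|$ is constant,
and $A_{\phi_s}$ is an isometry.

Next consider the Jacobi field $J(t)=\partial_s\exp(tv(s))$ along $\gamma$, for
which $J(0)=X$ and $J'(0)=v'(s)$. We claim that $J(1)$ is tangent to the leaf
through $\gamma(1)$. Given $u\in\nu_{\gamma(1)}$, let $\gamma_r$ be the geodesic
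with $\gamma_r(1)=\gamma(1)$ and $\gamma_r'(1)=\gamma'(1)+ru$. The Jacobi field
$I=\partial_r\gamma_r|_{r=0}$ has $I(1)=0$ and $I'(1)=u$. Each $\gamma_r$ is
horizontal, so $\langle\gamma_r'(0),X\rangle=0$ for all $r$. Differentiating at
$r=0$ and using \eqref{E:ode}, we find
\[
0=\langle I'(0),X\rangle+\langle v(s),\nabla_{I(0)}X\rangle
 =\langle I'(0),J(0)\rangle-\langle I(0),J'(0)\rangle .
\]
By the Jacobi equation, $\langle I',J\rangle-\langle I,J'\rangle$ is constant.
At $t=1$ it equals $\langle u,J(1)\rangle$, and the claim follows.

Thus the curve $s\mapsto\exp(v(s))$ is everywhere tangent to the leaves. By
Lemma \ref{L:curves} it stays in one leaf closure.
\end{proof}

\begin{corollary}\label{C:transport}
If $q\sim p$, then $\dim\nu_q=\dim\nu_p$, and there is a linear isometry
$A:\nu_p\to\nu_q$ with $\exp(Av)\sim\exp(v)$ for all $v\in\nu_p$.
\end{corollary}

\begin{proof}
Choose $\phi_n\in\DD$ with $\phi_n(p)\to q$. A subsequence of the isometries
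$A_{\phi_n}$ converges to a linear isometric embedding $A:\nu_p\to T_qM$. Its
image is orthogonal to all vertical fields, so it lies in $\nu_q$. Since $\sim$
is closed, $\exp(Av)\sim\exp(v)$. Finally $\dim\nu_p\le\dim\nu_q$, and equality
holds by the symmetry of $\sim$.
\end{proof}

\section{Proof of the Extension Theorem}\label{S:extension}

\subsection{The setup}

Fix $p\in M$ and put $V=\nu_p$. Choose compactly supported vertical fields
$X_1,\dots,X_k$ giving a basis of $T_pL_p$. On a small neighbourhood $N$ of $p$
their orthogonal complement is a smooth vector bundle $E$, with $E_p=V$ and
$E_q\supset\nu_q$. Using an orthonormal frame of $E$, choose linear isometries
$\iota_q:V\to E_q$ that depend smoothly on $q\in N$, with $\iota_p=\Id$. Define
the smooth map
\[
\Theta:N\times V\longrightarrow M,\qquad \Theta(q,v)=\exp_q(\iota_qv),
\]
and for $q\in N$ put
\[
P_q=\{A\in\OO(V)\mid\Theta(q,Av)\sim\exp_pv\ \text{ for all }v\in V\},
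\qquad K=P_p .
\]
Each $P_q$ is compact, because $\sim$ is closed. If $q\sim p$, then $P_q$ is
nonempty by Corollary \ref{C:transport}. It follows at once from the definition
that $K$ is a group and that $P_qK\subset P_q$.

\subsection{Difference quotients}

\begin{proposition}\label{P:key}
For every $w\in C_p$ there is a skew-symmetric endomorphism $\xi$ of $V$ such
that
\[
d\Theta_{(p,v)}(w,\xi v)\in C_{\exp_pv}\qquad\text{for all }v\in V .
\]
\end{proposition}

\begin{proof}
Write $w=\lim\,(q_n-p)/t_n$ with $q_n\in N$, $q_n\sim p$ and $t_n\to0^+$. Choose
$A_n\in P_{q_n}$ for which $\delta_n=\|A_n-\Id\|$ is as small as possible.
Passing to a subsequence, we may assume that $A_n\to A$. Then $A\in K$, since
$\sim$ is closed. So $A_nA^{-1}\in P_{q_n}$, and by minimality
$\delta_n\le\|A_nA^{-1}-\Id\|\to0$.

Put $\tau_n=t_n+\delta_n$. Passing to a further subsequence, we have
\[
\frac{t_n}{\tau_n}\to a\in[0,1],\qquad
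\frac{q_n-p}{\tau_n}\to aw,\qquad
\frac{A_n-\Id}{\tau_n}\to\eta ,
\]
where $\eta$ is tangent to $\OO(V)$ at $\Id$, hence skew-symmetric. For every
$v\in V$ we have $\Theta(q_n,A_nv)\sim\Theta(p,v)$, and
$(\Theta(q_n,A_nv)-\Theta(p,v))/\tau_n$ converges to
$d\Theta_{(p,v)}(aw,\eta v)$. Therefore
\begin{equation}\label{E:cone}
d\Theta_{(p,v)}(aw,\eta v)\in C_{\exp_pv}\qquad\text{for all }v\in V .
\end{equation}
If $a>0$, then $\xi=\eta/a$ has the required property.

Suppose that $a=0$, so that $\delta_n/\tau_n\to1$. Applied to $e^{t\eta}v$ in
place of $v$, \eqref{E:cone} says that the velocity of the curve
$t\mapsto\Theta(p,e^{t\eta}v)$ always lies in the tangent cone. By Lemma
\ref{L:curves}, $e^{t\eta}\in K$ for all $t$. Hence
$A_ne^{-\tau_n\eta}\in P_{q_n}$. But
\[
A_ne^{-\tau_n\eta}
=\big(\Id+\tau_n\eta+o(\tau_n)\big)\big(\Id-\tau_n\eta+o(\tau_n)\big)
=\Id+o(\delta_n),
\]
which for large $n$ contradicts the choice of $A_n$.
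\end{proof}

\begin{proof}[Proof of the Extension Theorem]
Given $w\in C_p$, let $\xi$ be as in Proposition \ref{P:key}. In the chart
\eqref{E:chart} built from $X_1,\dots,X_k$, define a smooth vector field near
$p$ by
\[
Y\big(\Phi_s(\exp_pv)\big)=d\Phi_s\big(d\Theta_{(p,v)}(w,\xi v)\big).
\]
Since $\Theta(q,0)=q$, we have $Y(p)=w$. Since $\Phi_s\in\DD$ maps tangent cones
to tangent cones, $Y(x)\in C_x$ wherever $Y$ is defined. It remains to multiply
$Y$ by a nonnegative cutoff function equal to $1$ at $p$.
\end{proof}

This completes the proof of Molino's conjecture.

\section{An orbit-like model}\label{S:model}

The \emph{slice} of a singular Riemannian foliation at $x$ is the image under
$\exp_x$ of a small ball in the normal space of the leaf. The components of the
intersections of the leaves with the slice, pulled back by $\exp_x$, make up
the \emph{infinitesimal foliation} at $x$. The foliation is \emph{orbit-like}
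if all its infinitesimal foliations are given by the orbits of compact connected
groups of linear isometries. In this section we use standard facts on compact
group actions and Riemannian submersions.

\begin{proof}[Proof of the Corollary]
\emph{A principal bundle.} Fix $p\in B$ and put $W=\nu_pB$. Let $Q$ be the set
of linear isometries $A:W\to\nu_qB$, $q\in B$, such that $\exp(Av)\sim\exp(v)$
for all $v\in W$, and let $\pi:Q\to B$ be the projection. The fibre
$H=\pi^{-1}(p)$ is a closed subgroup of $\OO(W)$, and it acts simply
transitively on each nonempty fibre.

By the Theorem, Proposition \ref{P:transport} applies to $\ol\fol$, which
defines the same relation $\sim$ as $\fol$. It shows that no fibre is empty. It
also provides smooth local sections: if $\pi(A)=q$ and $\Phi_s$ is built from
fields tangent to $\ol\fol$ that give a basis of $T_qB$, then
$\Phi_s(q)\mapsto A_{\Phi_s}\circ A$ is one. So $Q$ is a smooth principal
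$H$-bundle, and the map $\rho(A,v)=Av$ identifies $(Q\times W)/H$ with $\nu B$.

\emph{The tube.} Let $\epsilon$ be so small that $d(\exp v,B)=|v|$ for all
$v\in W$ with $|v|\le2\epsilon$. Since $d(\cdot,B)$ is constant on classes and
$\rho$ is onto, the same holds for all $v\in\nu B$ with $|v|\le2\epsilon$. A
normal geodesic that minimizes the distance from $B$ up to length $2\epsilon$
is, up to length $\epsilon$, the unique minimizer and free of focal points. So
$\exp$ is a diffeomorphism from $\{v\in\nu B\mid |v|<\epsilon\}$ onto $U$.

\emph{The foliation.} The leaves of $\fol$ in $B$ have the same dimension by
Corollary \ref{C:transport}. By \eqref{E:Killing}, the Lie derivative of the
metric along a vertical field vanishes on normal vectors. Thus $\fol|_B$ is
locally given by the fibres of Riemannian submersions. Give $Q$ an
$H$-invariant metric for which $\pi$ is a Riemannian submersion. The pull-back
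of $\fol|_B$ to $Q$ is then a regular Riemannian foliation. Its leaves
$\widetilde L$ and the orbits of the identity component $H^0$ give a product
singular Riemannian foliation $\mathcal G$ of $Q\times W$, with leaves
$\widetilde L\times H^0v$.

The action $h\cdot(A,v)=(Ah^{-1},hv)$ of $H$ is free and isometric. It permutes
the leaves of $\mathcal G$, and $H^0$ preserves each of them. Let
$\widehat\metric$ be the quotient metric on $\nu B$, and let $\widehat\fol$
consist of the images under $\rho$ of the leaves of $\mathcal G$. These are
complete if the leaves of $\fol$ are, since $H$ is compact. In a local
trivialization of $Q$, the partition $\widehat\fol$ is the product of $\fol|_B$
with the orbits of $H^0$, so it satisfies (F1). The geodesics normal to a leaf
of $\widehat\fol$ are the projections of the geodesics normal to a leaf of
$\mathcal G$, so it satisfies (F2).

For the same reason $\rho$ maps small slices diffeomorphically onto slices.
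As the preimage of a leaf is a finite union of leaves, $d\rho$ identifies the
infinitesimal foliations of $\mathcal G$ and $\widehat\fol$. That of
$\mathcal G$ at $(A,v)$ is given by the identity component of the stabilizer
$H_v$, which acts on $\nu_A\widetilde L\oplus\nu_v(H^0v)$ trivially on the first
summand and by the slice representation on the second. So $\widehat\fol$ is
orbit-like.

The norm is constant along the leaves of $\widehat\fol$, so we may restrict
$\widehat\metric$ and $\widehat\fol$ to $\{|v|<\epsilon\}$ and carry them to $U$
by $\exp$. This gives (1). Statement (2) holds because
$\rho(\widetilde L\times\{0\})=\pi(\widetilde L)$ is a leaf of $\fol$. Finally,
$\exp(Ahv)\sim\exp(v)$ for all $A\in Q$, $h\in H$ and $v\in W$. Each leaf of
$\widehat\fol$ therefore lies in a single class, and classes are closed. This
proves (3).
\end{proof}

\end{document}
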